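\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subclaim}[theorem]{Subclaim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Reed-Muller codes fool linear systems:\\ limits on decoding from random errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed-Muller codes achieve capacity, yet no polynomial-time algorithm is known to correct a constant fraction of random errors in $RM(m,r)$ once $r=\omega(\sqrt m)$. The algorithm that reaches degree $\sqrt m$, due to Saptharishi, Shpilka and Volk, solves a linear system. We show that $\sqrt m$ is a threshold for linear systems in general.

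Attach to every position and every bit an arbitrary set of linear equations, over any field, and let a word select one set at each position. We prove that a random codeword and a uniformly random word select systems of the same expected rank, up to an $\exp(-\Omega(r^2/m))$ fraction of the total number of equations. This is tight up to the constant in the exponent. Moreover, for systems with at most $\exp(cr^2/m)$ equations per position, a vanishing rate of errors and erasures suffices to make the equations implied at a position nearly independent of the transmitted bit.

For error-locating decoders we obtain a sharper bound: at constant rate they need size $\exp(n^{0.188})$ to correct a constant fraction of errors, where $n=2^m$. Finally, any polynomial-time decoder at constant rate, of whatever kind, would decode almost all cyclic codes of length $n-1$ and dimension about $\log^{4/3}n$.
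\end{abstract}

\section{Introduction}

Here is a problem that one might hope to solve by linear algebra alone.
\begin{quote}
A polynomial $f\in\F_2[x_1,\dots,x_m]$ of degree at most $r$ is evaluated at all $n=2^m$ points, and a random $1\%$ of the values are flipped. Turn each received value into a few linear equations, so that the equations together reveal $f$.
\end{quote}
Saptharishi, Shpilka and Volk \cite{SSV} solved it, with one equation per value, for $r$ up to a constant times $\sqrt m$. The received word keeps determining $f$ until $r$ is about $m/2$. In between, no polynomial-time algorithm is known.

One may suspect that better equations would go further. They could use extension fields, multiplicities, auxiliary unknowns, or nonlinear functions of the received values. For Reed-Solomon codes this freedom recently led all the way to list-decoding capacity \cite{BCPZZ,Jer}. In this paper we prove limits that hold for every choice of the equations, and they set in exactly at degree $\sqrt m$.

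\subsection{Reed-Muller Codes}

The code $RM(m,r)$ consists of the functions on $\Omega=\F_2^m$ that are computed by polynomials of degree at most $r$. Its rate is bounded away from $0$ and $1$ when $r=m/2\pm O(\sqrt m)$.

\subsubsection*{Background}

In that range the codes achieve capacity on the erasure channel \cite{KKM} and on the binary symmetric channel (BSC) \cite{RP,AS}. For erasures, Gaussian elimination is an efficient decoder. For errors, the proofs supply no efficient decoder, and whether one exists is the main algorithmic question about these codes.

\subsubsection*{Decoding by linear systems}

Algebraic decoders usually begin by imposing, at each position, linear equations that depend on the symbol received there. The following definition keeps only this feature.

\begin{definition}
A \emph{system} consists of a finite-dimensional space $E$ of linear equations over a field $\F$, and of subspaces $W_{x,0},W_{x,1}\subseteq E$ for every $x\in\Omega$. Put $\ell_x=\dim W_{x,0}+\dim W_{x,1}$, and call $L=\sum_x\ell_x$ the \emph{size} of the system. For an erasure put $W_{x,?}=0$. For $y\in\{0,1,?\}^\Omega$ define
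\[
\rho(y)=\dim\sum_{x}W_{x,y(x)},\qquad S_x(y)=\sum_{z\ne x}W_{z,y(z)},\qquad
N_x(y)=\big(W_{x,0}\cap S_x(y),\ W_{x,1}\cap S_x(y)\big).
\]
\end{definition}

Thus $\rho(y)$ is the rank of the equations selected by $y$, and $N_x(y)$ records which of the equations at $x$ follow from the other positions. Equations that are imposed for every $y$ are free: we pass to a quotient of $E$.

For example, the decoder of \cite{SSV} can be written with two unknown polynomials $g,h$ of degrees $s$ and $s+r$, where $W_{x,b}$ is spanned by the equation $h(x)=b\,g(x)$. When the noise is light enough, all solutions satisfy $h=gf$, and some solution has $g(x)\neq0$. The equation for $b=f(x)$ is then implied and the other one is not, so $N_x(y)$ reveals $f(x)$.

The interpolation steps of \cite{Sud,GS,BCPZZ}, when applied to binary words, are also systems. So is the rank of any matrix $M_0+\sum_x y(x)M_x$. Indeed, factor $M_x=P_xQ_x$ with inner dimension $\rank M_x$, always impose $M_0v+\sum_xP_xw_x=0$, and let $W_{x,b}$ express $w_x=bQ_xv$. This system has size at most $2\sum_x\rank M_x$, and $\rho(y)$ differs from the rank of the matrix by a constant.

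\subsection{Our contributions}

Throughout, let $\eps=e^{-r^2/(105m)}$. It tends to $0$ exactly when $r=\omega(\sqrt m)$, and at constant rate it is below $n^{-1/300}$ for large $m$. Our main result says that the code is pseudorandom for every system.

\begin{theorem}[Rank]\label{thm:rank}
Let $1\le r\le m$. Let $c$ be uniform in $RM(m,r)$ and $u$ be uniform in $\F_2^\Omega$. For every system of size $L$, over every field, and every fixed $e\in\F_2^\Omega$,
\[
\big|\E\rho(c+e)-\E\rho(u)\big|\le 9\eps L .
\]
\end{theorem}

There is no restriction on $L$ or on the number of unknowns, and the system need not respect the linearity or the symmetries of the code. An error at $x$ can move $\rho$ by up to $\ell_x$. So the usual counting argument for a rank test at noise rate $p$ needs a gap of order $pL$ between codewords and random words. By the theorem, no such gap exists unless $p=O(\eps)$. The theorem is tight up to the constant in the exponent (Section~\ref{sec:proofs}).

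The same proof applies to decoders that read each bit off the equations.

\begin{theorem}[Decoding, informal]\label{thm:dec-inf}
Take any system with $o(1/\eps)$ equations per position on average. There are error and erasure rates, both at most $\eps$, at which no rule guesses $c(x)$ from $N_x(y)$ with probability better than $1/2+o(1)$, on average over $x$.
\end{theorem}

At constant rate this covers up to $n^{1/400}$ equations per position. For the error-locating decoders of \cite{Pel,DK,SSV} we can remove both the erasures and the bound on the number of equations. Put $d=m-r-1$ and
\[
t^*=\binom{m}{\le\lfloor d/2\rfloor}+\binom{m}{\le\lceil d/2\rceil-1}.
\]

\begin{theorem}[Error locators, informal]\label{thm:loc-inf}
An error-locating decoder for $RM(m,r)$ whose locators form a space of dimension $D$ handles at most $O(t^*\log (D+1))$ random errors.
\end{theorem}

For odd $d$, the decoder of \cite{SSV} corrects $(1/2-o(1))t^*$ errors whenever $RM(m,m-\frac{d+1}2)$ achieves capacity for erasures. So their bound is optimal among error locators of polynomial size, up to a factor $O(\log n)$.

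Our last result concerns arbitrary algorithms.

\begin{theorem}[Cyclic codes, informal]\label{thm:cyc-inf}
If Reed-Muller codes of some constant rate can be decoded in polynomial time on a BSC with some constant noise rate, then so can almost all cyclic codes of length $2^m-1$ with $\lfloor m^{1/3}\rfloor$ irreducible components.
\end{theorem}

These results do not settle whether an efficient decoder exists. Theorems~\ref{thm:rank}--\ref{thm:loc-inf} are unconditional, but they concern the models defined here. In particular they do not exclude a very large nonlinear system followed by a global root-finding step. Theorem~\ref{thm:cyc-inf} is a reduction from a problem for which we know no efficient algorithm, but whose hardness is not a standard assumption.

\subsection{Related literature}

The decoder of \cite{SSV} made a reduction of Abbe, Shpilka and Wigderson \cite{ASW} algorithmic, and Kopparty and Potukuchi \cite{KP} connected it to tensor decomposition. At constant noise, the guarantees known for recursive and projection decoders \cite{Dum,RL} stop at degree $O(\log m)$. Recent work still relies on \cite{SSV}. Abbe, Sandon and Sprumont \cite{ASS} use it to decode tensor products of Reed-Muller codes up to capacity. B{\l}asiok, Lou, Rosen and Sudan \cite{BLRS} use it to solve noisy XOR instances that are hard for low-degree and sum-of-squares methods. The latter work shows that lower bounds against those methods say little about linear algebra, which therefore needs an argument of its own.

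The closest earlier results are the barriers for rank methods in arithmetic complexity of Efremenko, Garg, Oliveira and Wigderson \cite{EGOW}, extended in \cite{GMOW}. They concern matrices that depend linearly on a tensor, over large fields. Lemma~\ref{lem:flat}, a tool for Theorem~\ref{thm:loc-inf}, is an analogue of their bound on the Boolean cube. Theorems~\ref{thm:rank} and~\ref{thm:dec-inf} assume no such linearity.

We use several known ideas. The degree $\sqrt m$ comes from the approximation of modular counting by polynomials. The lower bound method is that of Razborov and Smolensky \cite{Raz,Smo}, and we need the matching interpolation argument, as in \cite{AW}. Almost invariant subspaces were studied by Kazhdan and Polishchuk \cite{KaP}, and Polishchuk and Ryan \cite{PR} give a linear bound; Lemma~\ref{lem:median} is an averaged statement of this kind. Leaving out one position and varying an erasure rate is the method of \cite{KKM,RP}. Section~\ref{sec:loc} adapts the filtration of Harder and Narasimhan \cite{HN} and the restriction argument of Grauert and M\"ulich \cite{GM}. Section~\ref{sec:cyc} uses the cyclic description of Reed-Muller codes \cite{KLP}.

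\subsection{Notation and terminology}

\begin{itemize}
\item For subspaces $X,S$ we write $\dim(X\mid S)=\dim X-\dim(X\cap S)$. This quantity can only decrease when $S$ grows. We put $\dist(X,S)=\dim(X\mid S)+\dim(S\mid X)$.
\item Let $V=\bigoplus_{x\in\Omega}V_x$ and $Y\subseteq\Omega$. Then $V_Y=\bigoplus_{x\in Y}V_x$, and $\pi_Y$ is the projection onto it. For a subspace $A\subseteq V$ we write $A_Y=A\cap V_Y$.
\item A subspace $Z\subseteq V$ is \emph{split} if $Z=\bigoplus_x(Z\cap V_x)$.
\item For a partition $\cP$ of $\Omega$ we put $A^{\cP}=\bigoplus_{U\in\cP}A_U$. Note that $(A^{\cP})^{\cQ}=A^{\cP\wedge\cQ}$, where $\cP\wedge\cQ$ is the common refinement.
\item For $a\in\Z_q^m$ and $x\in\Omega$, we compute $\ip ax\in\Z_q$ by viewing $x$ as a $0/1$ integer vector.
\end{itemize}

\subsection{Proof techniques}

Suppose that some codeword equals $1$ at $x$ and is supported on a set $U$. Then the received values outside $U$ say nothing about $c(x)$. So it suffices to find such a set $U$ whose removal hardly affects which equations are implied at $x$. Removing a sparse \emph{random} set has little effect, at a typical erasure rate. We therefore need supports of codewords that look like sparse random sets to all linear systems at once.

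In characteristic $2$ we take the solutions of $J$ random linear equations modulo $3$. For $J\approx r^2/m$ such a \emph{cell} is very close to a codeword. Cells look random for the following reason. The characters $x\mapsto\omega^{\ip ax}$, where $\omega$ is a cube root of unity, form a group, and they span all functions on $\Omega$. If cutting $\Omega$ along a random equation costs a subspace little dimension, then that subspace is almost invariant under the group. It is then close to an invariant subspace, which is split, so \emph{every} cut costs it little. Quantitatively, one random equation cuts at least half as well as a truly random set, and this comparison can be iterated.

\section{Reed-Muller Codes Fool Linear Systems}

Fix $1\le r\le m$ and put
\[
J=\lfloor r^2/(5m)\rfloor,\qquad \delta=2e^{-r^2/(2m)},\qquad \eta=(3/4)^{J/2}.
\]
A direct calculation gives $\eta\le1.2\,\eps^3$ and $9^J\delta\le2\eps^3$.

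Let $q=3$ if $\F$ has characteristic $2$, and $q=2$ otherwise. Extending scalars changes no dimensions, so we may assume that $\F$ contains a primitive $q$-th root of unity $\zeta$. For $a\in\Z_q^m$, let $\cP_a$ be the partition of $\Omega$ by the value of $\ip ax$. Choose $a_1,\dots,a_J\in\Z_q^m$ uniformly and independently, and let $\cP=\cP_{a_1}\wedge\dots\wedge\cP_{a_J}$. Its parts are the \emph{cells}, and $U(x)$ is the cell containing $x$.

\subsection{Cells are close to codewords}

\begin{lemma}\label{lem:cell}
There is a set $B\subseteq\Omega$, determined by $a_1,\dots,a_J$, such that $\Pr[z\in B]\le3^J\delta$ for every $z$, and such that for every $x$ some $h_x\in RM(m,r)$ agrees with the indicator of $U(x)$ outside $B$.
\end{lemma}
\begin{proof}
If $q=2$, then $U(x)$ is an affine subspace of codimension at most $J\le r$, and we take $B=\emptyset$.

Let $q=3$ and let $\omega$ generate $\F_4^*$. For $a\in\Z_3^m$ with $k$ nonzero entries $a^{(i)}$, put
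\[
w_a(z)=\sum_{i:\,a^{(i)}=1}z_i+\sum_{i:\,a^{(i)}=2}(1-z_i),\qquad B_a=\{z:|w_a(z)-k/2|>r/2\}.
\]
Fix $z$ and let $a$ be uniform. Given the support of $a$, the number $w_a(z)$ is binomial with parameters $k$ and $1/2$. So $\Pr[z\in B_a]\le\delta$ by Hoeffding's inequality.

Let $w_0=\lceil(k-r)/2\rceil$. Outside $B_a$ we have $0\le w_a(z)-w_0\le r$, and therefore
\[
\omega^{w_a(z)-w_0}=\sum_{i=0}^r(\omega-1)^i\binom{w_a(z)-w_0}{i}.
\]
Each binomial coefficient is an integer-valued polynomial of degree at most $r$ on $\{0,1\}^m$, so its multilinear expansion has integer coefficients. Also, $w_a(z)-\ip az$ is constant modulo $3$. Hence $\omega^{\ip az}$ agrees outside $B_a$ with a polynomial of degree at most $r$ over $\F_4$.

For $\beta\in\Z_3^J$ let $a_\beta=\sum_i\beta_ia_i$, and put $B=\bigcup_\beta B_{a_\beta}$. The bound on $\Pr[z\in B]$ holds because $B_0=\emptyset$ and $a_\beta$ is uniform for $\beta\ne0$. Since $3=1$ in $\F_4$, the indicator of $U(x)$ equals $\sum_\beta\omega^{\ip{a_\beta}{z}-\ip{a_\beta}{x}}$. Replace each term by its polynomial, and apply to the coefficients an $\F_2$-linear map $\F_4\to\F_2$ that fixes $1$. This gives $h_x$.
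\end{proof}

\subsection{Cells behave like random sets}

\begin{lemma}\label{lem:median}
Let a finite group $G$ act linearly on a finite-dimensional space $V$, and let $A\subseteq V$ be a subspace. There is a $G$-invariant subspace $Z$ with $\dist(A,Z)\le\E_{g\in G}\dist(A,gA)$.
\end{lemma}
\begin{proof}
Let $\varphi(Z)=\E_g\dist(gA,Z)$. For all subspaces $X,Z,Z'$,
\[
\dim(X\cap(Z+Z'))+\dim(X\cap Z\cap Z')\ge\dim(X\cap Z)+\dim(X\cap Z').
\]
Since $\dist(X,Z)=\dim X+\dim Z-2\dim(X\cap Z)$, it follows that $\varphi(Z+Z')+\varphi(Z\cap Z')\le\varphi(Z)+\varphi(Z')$. So the minimizers of $\varphi$ are closed under sums, and there is a unique largest one, $Z$. As $\varphi$ is $G$-invariant, so is $Z$. Thus $\dist(A,Z)=\varphi(Z)\le\varphi(A)$.
\end{proof}

From now on $V=\bigoplus_xV_x$ is finite-dimensional over $\F$. The next lemma compares one random equation with an arbitrary cut.

\begin{lemma}\label{lem:compare}
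For every subspace $A\subseteq V$ and every $Y\subseteq\Omega$,
\[
\E_a\dim A^{\cP_a}\le\tfrac12\dim A+\tfrac12\big(\dim A_Y+\dim A_{\Omega\setminus Y}\big).
\]
\end{lemma}
\begin{proof}
Let $g_a$ act on $V_x$ as the scalar $\zeta^{\ip ax}$. This is an action of $\Z_q^m$. The operator $g_a$ preserves $A^{\cP_a}$, so $\dist(A,g_aA)\le2(\dim A-\dim A^{\cP_a})$. Lemma~\ref{lem:median} gives an invariant $Z$ with
\[
\dist(A,Z)\le2\big(\dim A-\E_a\dim A^{\cP_a}\big).
\]
The projection onto $V_x$ is $q^{-m}\sum_a\zeta^{-\ip ax}g_a$, so $Z$ is split.

Now $Z_Y\cap A$ has codimension at most $\dim(Z\mid A)$ in $Z_Y$, and the same holds for $\Omega\setminus Y$. Hence
\[
\dim A_Y+\dim A_{\Omega\setminus Y}\ge\dim Z-2\dim(Z\mid A)=\dim A-\dist(A,Z).
\]
The two displays give the lemma.
\end{proof}

Iterating the comparison shows that what survives inside the cells is essentially a split subspace, almost all of which was in $A$ from the start.

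\begin{lemma}\label{lem:structure}
For every subspace $A\subseteq V$ there is a split $Z$, not depending on $\cP$, with
\[
\dim(Z\mid A)\le\eta\dim V\qquad\text{and}\qquad\E\dim(A^{\cP}\mid Z)\le\eta\dim V .
\]
\end{lemma}
\begin{proof}
Choose a split $Z$ that maximizes $\dim(Z\cap A)-(1-\eta)\dim Z$. Comparing with the zero subspace gives the first inequality.

Let $\bar A$ be the image of $A$ in $\bar V=V/Z=\bigoplus_x V_x/(Z\cap V_x)$. Comparing with the split subspaces that contain $Z$ gives
\begin{equation}\label{eq:sparse}
\dim(T\mid\bar A)\ge\eta\dim T\qquad\text{for every split }T\subseteq\bar V .
\end{equation}
The image of $A^{\cP}$ lies in $\bar A^{\cP}$, so it suffices to bound $\E\dim\bar A^{\cP}$.

\begin{subclaim}
If $R$ contains each point independently with probability $p$, then $\E\dim\bar A_R\le p^2\dim V/\eta$.
\end{subclaim}
\begin{proof}
Let $T_x=\bar V_x\cap(\bar A+\bar V_{R\setminus\{x\}})$ and $T=\bigoplus_xT_x$. Adding the points of $R$ one at a time shows that $\dim\bar A_R\le\sum_{x\in R}\dim T_x$. Since $T_x$ is independent of the event $x\in R$, we get $\E\dim\bar A_R\le p\,\E\dim T$. On the other hand $T\subseteq\bar A+\bar V_R$, so \eqref{eq:sparse} gives $\eta\dim T\le\dim\bar V_R$. The right side has expectation at most $p\dim V$.
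\end{proof}

Let $\cQ$ be the trivial partition with probability $1/2$, and otherwise $\{Y,\Omega\setminus Y\}$ for a uniformly random $Y$. By Lemma~\ref{lem:compare}, $\E\dim X^{\cP_a}\le\E\dim X^{\cQ}$ for every subspace $X\subseteq\bar V$. Replace $\cP_{a_1},\dots,\cP_{a_J}$ by independent copies of $\cQ$, one at a time, each time conditioning on the other $J-1$ partitions. This gives
\[
\E\dim\bar A^{\cP}\le\E\dim\bar A^{\cQ_1\wedge\dots\wedge\cQ_J}.
\]
If $i$ of the $\cQ_j$ use a random set, their refinement has $2^i$ classes, each distributed as $R$ with $p=2^{-i}$. By the subclaim, the right side is at most
\[
\E[2^{-i}]\dim V/\eta=(3/4)^J\dim V/\eta=\eta\dim V.\qedhere
\]
\end{proof}

We now return to equations. The following lemma says that losing the whole cell of $x$ is no worse than losing a fixed set $\Gamma$, provided that we keep the other points of $\Gamma$.

\begin{lemma}[Main Lemma]\label{lem:main}
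Let $X_z\subseteq E$, for $z\in\Omega$, be subspaces with $\sum_z\dim X_z\le L$, and write $X_Y=\sum_{z\in Y}X_z$. Fix $\Gamma\subseteq\Omega$, and for $x\in\Gamma$ let
\[
Y(x)=(\Gamma\setminus\{x\})\cup\big(\Omega\setminus(U(x)\cup B)\big).
\]
Then
\[
\E\sum_{x\in\Gamma}\dim(X_x\mid X_{Y(x)})\le\dim(X_\Gamma\mid X_{\Omega\setminus\Gamma})+5\eps^3L .
\]
\end{lemma}
\begin{proof}
Let $V_z$ be the dual space of $X_z$, and let $A=\{(\phi|_{X_z})_z:\phi\in E^*\}\subseteq V$. Put $P_x=\pi_{\{x\}}(A_{\Omega\setminus Y(x)})$. By duality,
\[
\dim(X_x\mid X_{Y(x)})=\dim P_x,\qquad\dim(X_\Gamma\mid X_{\Omega\setminus\Gamma})=\dim A_\Gamma .
\]

Let $\hat A=\bigoplus_{U\in\cP}\pi_U(A_{U\cup B})$, which contains $A^{\cP}$. There are at most $3^J$ cells, and $\dim A_{U\cup B}\le\dim A_U+\dim V_B$ for each of them. So $\E[\dim\hat A-\dim A^{\cP}]\le9^J\delta L$ by Lemma~\ref{lem:cell}.

A vector $v\in A_{\Omega\setminus Y(x)}$ is supported on $U(x)\cup B$ and vanishes on $\Gamma\setminus\{x\}$. Hence $\pi_{U(x)}v$ lies in $\hat A$, and its projection to $\Gamma$ is $\pi_{\{x\}}v$. This shows that $\bigoplus_{x\in\Gamma}P_x\subseteq\pi_\Gamma(\hat A)$. With $Z$ from Lemma~\ref{lem:structure}, we get
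\begin{align*}
\sum_{x\in\Gamma}\dim P_x&\le\dim Z_\Gamma+\dim(\hat A\mid Z)\\
&\le\dim A_\Gamma+\dim(Z\mid A)+\dim(A^{\cP}\mid Z)+(\dim\hat A-\dim A^{\cP}).
\end{align*}
The last three terms have total expectation at most $(2\eta+9^J\delta)L\le5\eps^3L$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

Fix a system of size $L$ and a number $p\in[0,1/2]$. Let $K=\lfloor1/\eps\rfloor$ and $\gamma=\eps^2$, so that $K\gamma\le\eps$ and $1/K\le2\eps$. Independently give each position a label, equal to each of $1,\dots,K$ with probability $\gamma$, and to $0$ otherwise. Let $c$ be a uniform codeword, let $\xi$ be a uniform word, and let $\nu$ have independent bits of mean $p$. These objects and the cells are all independent. For $0\le k\le K$ define
\[
y^k(x)=\begin{cases}c(x)+\nu(x)&\text{if $x$ has label }0,\\ \xi(x)&\text{if $x$ has a label in }\{1,\dots,k\},\\ ?&\text{otherwise.}\end{cases}
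\]
So $y^k$ is $c$ after a memoryless channel with erasure probability $(K-k)\gamma$ and error probability $(1-K\gamma)p+k\gamma/2$.

Write $S^k_x=S_x(y^k)$. Let $\tilde S^k_x\subseteq S^k_x$ be the same sum without the positions of label $0$ in $U(x)\cup B$. We measure the difference by
\[
g^k_x=\sum_{b\in\{0,1\}}\Big(\dim(W_{x,b}\mid\tilde S^k_x)-\dim(W_{x,b}\mid S^k_x)\Big).
\]
Both summands are nonnegative integers. If $g_x^k=0$, then $W_{x,b}\cap\tilde S_x^k=W_{x,b}\cap S_x^k$ for both $b$.

\begin{lemma}\label{lem:blind}
\begin{enumerate}
\item Given the event $x\notin B$, the bit $c(x)$ is uniform and independent of $\tilde S^k_x$. Also, $\Pr[x\in B]\le2\eps$.
\item $\frac1K\sum_{k=1}^K\sum_x\E g^k_x\le12\eps L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, fix everything except $c$, with $x\notin B$. The space $\tilde S^k_x$ depends only on the values of $c$ outside $U(x)\cup B$. The bijection $c\mapsto c+h_x$ preserves these values and flips $c(x)$. The probability bound follows from $3^J\delta\le2\eps^3$.

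For the second item, put
\[
\sigma_k=\sum_{x,b}\E\dim(W_{x,b}\mid S^k_x),\qquad\tilde\sigma_k=\sum_{x,b}\E\dim(W_{x,b}\mid\tilde S^k_x).
\]
Fix $k\ge1$, and let $\Gamma$ be the set of positions of label $k$. Condition on the labels and on $y^k$, and apply Lemma~\ref{lem:main} to $X_z=W_{z,y^k(z)}$. For $x\in\Gamma$ we have $X_{Y(x)}\subseteq\tilde S^k_x$ and $X_{\Omega\setminus\Gamma}=S^{k-1}_x$. Also $\dim(X_\Gamma\mid X_{\Omega\setminus\Gamma})\le\sum_{x\in\Gamma}\dim(X_x\mid X_{\Omega\setminus\Gamma})$. Therefore
\[
\E\sum_{x\in\Gamma}\dim(W_{x,\xi(x)}\mid\tilde S^k_x)\le\E\sum_{x\in\Gamma}\dim(W_{x,\xi(x)}\mid S^{k-1}_x)+5\eps^3L .
\]
The spaces $\tilde S^k_x$ and $S^{k-1}_x$ are independent of the label of $x$ and of $\xi(x)$. So this inequality reads $\frac\gamma2\tilde\sigma_k\le\frac\gamma2\sigma_{k-1}+5\eps^3L$. Hence
\[
\sum_x\E g^k_x=\tilde\sigma_k-\sigma_k\le\sigma_{k-1}-\sigma_k+10\eps L .
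\]
Averaging over $k$, the differences telescope to at most $\sigma_0/K\le2\eps L$.
\end{proof}

Here is the formal version of Theorem~\ref{thm:dec-inf}, which is the case $p=0$.

\begin{theorem}\label{thm:dec}
For every system of size $L$ and every $p\in[0,1/2]$ there are $\alpha\le\eps$ and $p'$ with $|p'-p|\le\eps$ such that the following holds. Let $y$ be obtained from a uniform $c\in RM(m,r)$ by independently erasing each bit with probability $\alpha$, or flipping it with probability $p'$. Then for all functions $\mathcal D_x$,
\[
\frac1n\sum_x\Pr\big[\mathcal D_x(N_x(y))=c(x)\big]\le\frac12+\Big(2+\frac{12L}n\Big)\eps .
\]
\end{theorem}
\begin{proof}
Choose $k$ with $\sum_x\E g^k_x\le12\eps L$, and take $y=y^k$. If $x\notin B$ and $g^k_x=0$, then $N_x(y)$ equals the pair $(W_{x,b}\cap\tilde S^k_x)_{b\in\{0,1\}}$. By Lemma~\ref{lem:blind}, the guess at $x$ is therefore correct with probability at most $1/2+2\eps+\E g^k_x$.
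\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By swapping $W_{x,0}$ and $W_{x,1}$ on the support of $e$, we may assume that $e=0$. Let $\Phi(p)=\frac1K\sum_{k=1}^K\E\rho(y^k)$, a polynomial in $p$. Changing the symbol at $x$ changes $\rho$ by at most $\ell_x$, and $x$ has a nonzero label with probability at most $\eps$. Thus
\[
|\Phi(0)-\E\rho(c)|\le\eps L,\qquad|\Phi(1/2)-\E\rho(u)|\le\eps L .
\]

Let $\Delta^k_x=\dim(W_{x,1}\mid S^k_x)-\dim(W_{x,0}\mid S^k_x)$. If $x$ has label $0$, then changing $\nu(x)$ from $0$ to $1$ changes $\rho(y^k)$ by $(-1)^{c(x)}\Delta^k_x$. Hence
\[
\Phi'(p)=\frac{1-K\gamma}{K}\sum_{k=1}^K\sum_x\E\big[(-1)^{c(x)}\Delta^k_x\big].
\]
Define $\tilde\Delta^k_x$ in the same way from $\tilde S^k_x$. Then $|\Delta^k_x-\tilde\Delta^k_x|\le g^k_x$. The first item of Lemma~\ref{lem:blind} gives $|\E[(-1)^{c(x)}\tilde\Delta^k_x]|\le2\eps\ell_x$. The second item then gives $|\Phi'(p)|\le14\eps L$ on $[0,1/2]$. So $|\Phi(1/2)-\Phi(0)|\le7\eps L$, and the theorem follows.
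\end{proof}

\paragraph{Tightness.} Let $r<m$ and $d=m-r-1$. Consider the matrix over $\F_2$ with entries $\sum_xy(x)\mu(x)\mu'(x)$, where $\mu$ and $\mu'$ range over the monomials of degree at most $\lfloor d/2\rfloor$. It defines a system of size at most $2n$, and it vanishes on $RM(m,r)$ by duality. When $y_0$ is the indicator of the Hamming ball of radius $\lfloor d/2\rfloor$ around $0$, the matrix has full rank $\binom m{\le\lfloor d/2\rfloor}$. The ranks at $u$ and at $u+y_0$ add up to at least this number. So the gap in Theorem~\ref{thm:rank} is at least $\frac12\binom m{\le\lfloor d/2\rfloor}\ge e^{-O(1+r^2/m)}n$.

\section{Sharper Bounds and General Algorithms}

\subsection{Error-locating decoders}\label{sec:loc}

Let $r<m$ and let $\F$ have characteristic $2$.

\begin{definition}
An \emph{error-locating decoder of dimension $D$} is a family of linear maps $M(x)$, for $x\in\Omega$, from $\F^D$ to a common space, such that $M[y]=\sum_xy(x)M(x)$ vanishes for all $y\in RM(m,r)$. On input $y$ it outputs $\hat U=\{x:\ker M[y]\subseteq\ker M(x)\}$. It \emph{locates} a set $U$ if $U\subseteq\hat U\ne\Omega$ when $y$ is a codeword with errors exactly on $U$.
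\end{definition}

The decoders of \cite{Pel,DK} and the abstract decoder of \cite{SSV} are the case in which each $M(x)$ has rank one. There $\F^D$ is the error-locating code, and $\hat U$ is the set of common zeros of the locators found. Higher rank allows vector-valued locators, and the combination of many decoders that run on different subsets.

\begin{lemma}\label{lem:flat}
For every such family, every subspace $X\subseteq\F^D$ and every $y\in\F^\Omega$,
\[
\dim M[y]X\le t^*\cdot\E_{x\in\Omega}\dim M(x)X .
\]
\end{lemma}
\begin{proof}
By restricting the maps we may assume that $X=\F^D$. Let $V_x$ be the image of $M(x)$, and let functions on $\Omega$ act on $V=\bigoplus_xV_x$ pointwise. Put $\iota(v)=(M(x)v)_x$, and let $\Sigma$ add up the components of a vector of $V$. Then $M[y]v=\Sigma(y\,\iota(v))$.

Let $F_s$ be the span of all $f\iota(v)$ with $\deg f\le s$, and let $F_s=0$ for $s<0$. Then $x_iF_s\subseteq F_{s+1}$, $F_m=V$ and $\Sigma(F_r)=0$. For any split $Z$, the map $M[y]$ sends $\iota^{-1}(Z)$ into $\Sigma(Z)$. Therefore
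\begin{equation}\label{eq:block}
\rank M[y]\le\dim(F_0\mid Z)+\dim(Z\mid F_r).
\end{equation}
We will find $Z$ for which the right side is at most $(t^*/n)\dim V$.

A subquotient $H=V'/V''$ of $V$ inherits the filtration $F_sH=(F_s\cap V'+V'')/V''$. Its \emph{weights} are the integers $s$, each taken $\dim(F_sH/F_{s-1}H)$ times, and its \emph{slope} $\mu(H)$ is their average. The weights of $H$ are those of a subspace together with those of the quotient by it.

Call $H$ a \emph{$k$-module} if $V'$ and $V''$ are closed under multiplication by $x_1,\dots,x_k$. It is \emph{$k$-semistable} if no nonzero $k$-submodule has smaller slope, or equivalently if no nonzero quotient $k$-module has larger slope. By repeatedly taking the largest submodule of least slope, we get a chain of submodules in any $k$-module, whose successive quotients are $k$-semistable with increasing slopes. We call these quotients its \emph{$k$-pieces}.

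\begin{subclaim}
If $H$ is $k$-semistable, then all its $(k-1)$-pieces have slopes within $1/2$ of $\mu(H)$.
\end{subclaim}
\begin{proof}
Let $S$ be the first piece. Since $x_k^2=x_k$, the space $S'=S+x_kS$ is a $k$-submodule. Multiplication by $x_k$ maps $S$ onto $S'/S$, commutes with $x_1,\dots,x_{k-1}$, and raises the filtration by at most $1$. By the semistability of $S$, the weights of $S'/S$ therefore average at most $\mu(S)+1$. Also $\dim(S'/S)\le\dim S$. Hence $\mu(H)\le\mu(S')\le\mu(S)+1/2$.

Let $H/T$ be the last piece, and let $T'=\{v\in T:x_kv\in T\}$, a $k$-submodule. Multiplication by $x_k$ embeds $T/T'$ in $H/T$. By the semistability of $H/T$, the weights of $T/T'$ average at least $\mu(H/T)-1$. Also $\dim(T/T')\le\dim(H/T)$. Hence $\mu(H)\ge\mu(H/T')\ge\mu(H/T)-1/2$.
\end{proof}

Start with an $m$-semistable $H$. Choose one of its $(m-1)$-pieces with probability proportional to its dimension, then an $(m-2)$-piece of that one, and so on. The slopes form a martingale with $m$ steps of size at most $1/2$. All weights of a $0$-piece are equal, so the martingale ends at a uniformly random weight of $H$.

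We compare twice this martingale with the simple random walk. For an integer $h\ge0$, let $u_k(h)$ be the probability that the walk reaches $h$ within $k$ steps. Interpolate linearly between integers, and put $u_k(h)=1$ for $h<0$. Let $\bar u_k\ge u_k$ be the function on $[-1,\infty)$ that agrees with $u_k$ on $[0,\infty)$ and is linear on $[-1,1]$. For $h\ge0$ we have
\[
u_{k+1}(h)=\tfrac12\big(\bar u_k(h-1)+\bar u_k(h+1)\big),
\]
so every $\bar u_k$ is convex by induction. It follows that $\E u_k(h-\theta)\le u_{k+1}(h)$ for every real $h$ and every mean-zero random variable $\theta\in[-1,1]$. Consequently, at most a fraction $u_m(r+1)$ of the weights of $H$ are at least $\mu(H)+\frac{r+1}2$. The same bound holds for the weights that are at most $\mu(H)-\frac{r+1}2$. The reflection principle gives $u_m(r+1)=t^*/n$.

Finally, let $Z$ be the term in the chain of $V$ that consists of the $m$-pieces of slope at most $\frac{r+1}2$. It is an $m$-submodule, so it is split. Now $\dim(Z\mid F_r)$ counts the weights of $Z$ that are at least $r+1$, and $\dim(F_0\mid Z)$ counts the weights of $V/Z$ that are at most $0$. These numbers are at most $(t^*/n)\dim Z$ and $(t^*/n)\dim(V/Z)$, respectively. Substituting in \eqref{eq:block} finishes the proof.
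\end{proof}

We can now prove the formal version of Theorem~\ref{thm:loc-inf}.

\begin{theorem}\label{thm:loc}
An error-locating decoder of dimension $D$ locates a uniformly random set of $t$ errors with probability at most $(D+1)\exp(-\lfloor t/2\rfloor/t^*)$.
\end{theorem}
\begin{proof}
Reveal the errors $z_1,\dots,z_t$ in random order. Let $X_i=\bigcap_{j\le i}\ker M(z_j)$ and $\lambda_i=\E_x\dim M(x)X_i$. For $0\le i<t$ put
\[
\theta_i=\frac{\dim X_i-\dim X_{i+1}}{t^*\lambda_i}=\frac{\dim M(z_{i+1})X_i}{t^*\lambda_i},
\]
with $\theta_i=1$ if $\lambda_i=0$. Lemma~\ref{lem:flat}, applied to the indicator of $z_{i+1}$, gives $\theta_i\le1$. The points already revealed contribute $0$ to $\lambda_i$, so $\E[\theta_i\mid z_1,\dots,z_i]\ge1/t^*$.

Suppose that the errors are located. Then $\ker M[y]=X_t$. Since $\hat U\neq\Omega$, we also have $\lambda_i\ge\lambda_t>0$. Let $G_i=\dim X_i-\dim X_t=\dim M[y]X_i$. Lemma~\ref{lem:flat} gives $G_i\le t^*\lambda_i$, and so
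\[
G_{i+1}=G_i-\theta_it^*\lambda_i\le(1-\theta_i)G_i .
\]
Let $j=\lfloor t/2\rfloor$. If $G_j\ge1$, then $\prod_{i<j}(1-\theta_i)\ge1/D$. If $G_j=0$, then $\prod_{j\le i<t}(1-\theta_i)=1$. Each of the two products has expectation at most $(1-1/t^*)^j$, and Markov's inequality finishes the proof.
\end{proof}

At constant rate $t^*=n^{h(1/4)+o(1)}$, where $h$ is the binary entropy and $h(1/4)=0.811\ldots$\,. So a constant fraction of errors requires $D\ge\exp(n^{0.188})$ for large $n$. In general $t^*\le ne^{-r^2/(2m)}$, by the maximal form of Hoeffding's inequality. So a decoder of polynomial dimension can handle a constant fraction of errors only if $r\le(1+o(1))\sqrt{2m\ln m}$.

\subsection{Decoding cyclic codes}\label{sec:cyc}

Let $N=2^m-1$. For $\mathbf e=(e_1,\dots,e_\tau)\in\Z_N^\tau$, let
\[
C_{\mathbf e}=\Big\{\Big(\Tr\sum_{j=1}^\tau s_jx^{e_j}\Big)_{x\in\F_{2^m}^*}\ :\ s_1,\dots,s_\tau\in\F_{2^m}\Big\}.
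\]
Every binary cyclic code of length $N$ has this form. For $\tau=\lfloor m^{1/3}\rfloor$ and random $\mathbf e$, the dimension $k$ is about $m^{4/3}$. Decoding amounts to recovering a linear recurring sequence from noisy observations. Generic methods in the style of \cite{BKW} take time $2^{\Omega(k/\log k)}$, which is superpolynomial in $N$. Here is the formal version of Theorem~\ref{thm:cyc-inf}.

\begin{theorem}\label{thm:cyc}
Let $\tau\le m^{1/3}$, let $\beta=\lfloor m/(2\tau+2)\rfloor$, and let $r\ge m/2-\beta/4$. Suppose that a polynomial-time algorithm decodes $RM(m,r)$ on BSC$(p)$ with probability $1-o(1)$. Then there is a polynomial-time algorithm that, given $\mathbf e$, decodes $C_{\mathbf e}$ on BSC$(p)$ with probability $1-o(1)$, for a $1-o(1)$ fraction of all $\mathbf e\in\Z_N^\tau$.
\end{theorem}

Since $\beta=\Omega(m^{2/3})$, the condition on $r$ holds at every constant rate.

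\begin{proof}
Call a unit $\lambda\in\Z_N^*$ \emph{good} if every residue $\lambda e_j$ has binary weight at most $r$. The substitution $x\mapsto x^\lambda$ permutes the coordinates and takes $C_{\mathbf e}$ to $C_{\lambda\mathbf e}$. The map $x\mapsto x^e$ is a product of as many $\F_2$-linear maps as $e$ has ones. So if $\lambda$ is good and no $e_j$ is $0$, every word of $C_{\lambda\mathbf e}$, extended by $0$ at $x=0$, lies in $RM(m,r)$.

The algorithm finds a good $\lambda$ by trying all of them. It permutes the received word, appends a noisy $0$, adds a random Reed-Muller codeword, decodes, and undoes these steps. It remains to show that a good $\lambda$ exists for almost all $\mathbf e$.

Let $I=\{0,\dots,2^{m-\beta}-1\}$ and $\theta=|I|/N\ge2^{-\beta}$. Let $X$ count the units $\lambda$ with $\lambda e_j\in I$ for all $j$. For a unit $v$ put $f(v)=\Pr_e[e\in I,\ ve\in I]\le\theta$. Then
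\[
\frac{\E X^2}{(\E X)^2}=\E_v\Big(\frac{f(v)}{\theta^2}\Big)^{\tau}\le1+\tau\theta^{-\tau-1}\E_v|f(v)-\theta^2| .
\]
Let $\hat I$ be the normalized Fourier transform of the indicator of $I$. For $a\ne0$ we have $|\hat I(a)|\le1/(2N\|a/N\|)$, where $\|\cdot\|$ is the distance to the nearest integer. In particular $\sum_{a\neq0}|\hat I(a)|=O(m)$. If $a$ has order $s>1$, then $va$ is uniform among the $\phi(s)$ elements of order $s$, where $\phi$ is Euler's function. So
\[
\E_v|\hat I(va)|=O\Big(\frac{s\log s}{\phi(s)N}\Big)=O(m^2/N).
\]
Hence $\E_v|f(v)-\theta^2|\le\sum_{a\ne0}|\hat I(a)|\,\E_v|\hat I(va)|=O(m^3/N)$. Since $\theta^{-\tau-1}\le2^{m/2}$, Chebyshev's inequality gives $X\ge\frac12\E X$ with probability $1-o(1)$.

Given that $\lambda e_j\in I$, this residue is a uniform string of $m-\beta$ bits. Its weight exceeds $m/2-\beta/4$ with probability at most $e^{-\beta^2/(8m)}$. So the expected number of units that are counted by $X$ but are not good is at most $\tau e^{-\beta^2/(8m)}\E X=o(\E X)$. By Markov's inequality, a good unit exists with probability $1-o(1)$.
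\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} E. Abbe and C. Sandon. A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels. FOCS 2023.
\bibitem{ASS} E. Abbe, C. Sandon and O. Sprumont. Tensor Reed-Muller codes: achieving capacity with quasilinear decoding time. arXiv:2601.16164.
\bibitem{ASW} E. Abbe, A. Shpilka and A. Wigderson. Reed-Muller codes for random erasures and errors. \emph{IEEE Trans. Inf. Theory}, 2015.
\bibitem{AW} J. Alman and R. Williams. Probabilistic polynomials and Hamming nearest neighbors. FOCS 2015.
\bibitem{BLRS} J. B{\l}asiok, P. Lou, A. Rosen and M. Sudan. Expanders meet Reed-Muller: easy instances of noisy $k$-XOR. arXiv:2604.04188.
\bibitem{BKW} A. Blum, A. Kalai and H. Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{J. ACM}, 2003.
\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005.
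\bibitem{Dum} I. Dumer. Recursive decoding and its performance for low-rate Reed-Muller codes. \emph{IEEE Trans. Inf. Theory}, 2004.
\bibitem{DK} I. Duursma and R. K\"otter. Error-locating pairs for cyclic codes. \emph{IEEE Trans. Inf. Theory}, 1994.
\bibitem{EGOW} K. Efremenko, A. Garg, R. Oliveira and A. Wigderson. Barriers for rank methods in arithmetic complexity. arXiv:1710.09502.
\bibitem{GMOW} A. Garg, V. Makam, R. Oliveira and A. Wigderson. More barriers for rank methods, via a ``numeric to symbolic'' transfer. arXiv:1904.04299.
\bibitem{GM} H. Grauert and G. M\"ulich. Vektorb\"undel vom Rang 2 \"uber dem $n$-dimensionalen komplex-projektiven Raum. \emph{Manuscripta Math.}, 1975.
\bibitem{GS} V. Guruswami and M. Sudan. Improved decoding of Reed-Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inf. Theory}, 1999.
\bibitem{HN} G. Harder and M. S. Narasimhan. On the cohomology groups of moduli spaces of vector bundles on curves. \emph{Math. Ann.}, 1975.
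\bibitem{Jer} F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870.
\bibitem{KLP} T. Kasami, S. Lin and W. Peterson. New generalizations of the Reed-Muller codes I: primitive codes. \emph{IEEE Trans. Inf. Theory}, 1968.
\bibitem{KaP} D. Kazhdan and A. Polishchuk. Almost invariant subspaces and operators. arXiv:2107.08085.
\bibitem{KP} S. Kopparty and A. Potukuchi. Syndrome decoding of Reed-Muller codes and tensor decomposition over finite fields. arXiv:1712.06039.
\bibitem{KKM} S. Kudekar, S. Kumar, M. Mondelli, H. Pfister, E. \c{S}a\c{s}o\u{g}lu and R. Urbanke. Reed-Muller codes achieve capacity on erasure channels. STOC 2016.
\bibitem{Pel} R. Pellikaan. On decoding by error location and dependent sets of error positions. \emph{Discrete Math.}, 1992.
\bibitem{PR} A. Polishchuk and J. Ryan. Almost invariant elements in modular lattices and subspaces. arXiv:2612.00906.
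\bibitem{RL} V. A. Rameshwar and V. Lalitha. An analysis of RPA decoding of Reed-Muller codes over the BSC. arXiv:2412.08129.
\bibitem{Raz} A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes}, 1987.
\bibitem{RP} G. Reeves and H. Pfister. Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity. \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem{SSV} R. Saptharishi, A. Shpilka and B. L. Volk. Efficiently decoding Reed-Muller codes from random errors. arXiv:1503.09092; \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{Smo} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. STOC 1987.
\bibitem{Sud} M. Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{J. Complexity}, 1997.
\end{thebibliography}

\end{document}
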